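\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\dd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{\mathcal U}
\newcommand{\bx}{\bar\xi}
\newcommand{\oh}{o(N^{-1/2})}
\newcommand{\stm}[2]{\par\bigskip\noindent{\sc #1}\ \ {\it #2}\par\bigskip}
\newcommand{\hd}[1]{\par\medskip\noindent{\sc #1}\ \ }

\title{\sf Edgeworth Expansions for Studentized Symmetric Statistics\\
under the Berry--Esseen Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\small\it We prove that van Zwet's conditions for the Berry--Esseen bound, together with a non-lattice linear part, give a one-term Edgeworth expansion (EE) for a symmetric statistic Studentized by the jackknife. His bound $O(N^{-3})$ on the mean square second difference cannot be relaxed by any unbounded factor. The $N^{-1/2}$ term is explicit, and it need not be a polynomial times the normal density. We deduce the validity of an empirical EE and a criterion for second order correctness of the bootstrap. The trimmed mean and Huber's regression estimator are covered. For Studentized $U$-statistics of degree two we obtain the EE with a kernel moment of order $5/3$. The proofs combine Stein's method with a local limit theorem.}
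\end{abstract}

\noindent Mathematics Subject Classification: Primary 62E20; Secondary 60F05, 62G09, 62G30.\\[2mm]
{\em Keywords and phrases}: Edgeworth expansions, symmetric statistics, Studentization, jackknife, bootstrap, trimmed means.

\subsection*{1. Introduction}

Many estimators are symmetric functions of $N$ independent identically distributed (i.i.d.) observations and are close to a linear statistic. Van Zwet \cite{zwet} showed that two conditions give such a statistic the Berry--Esseen rate $N^{-1/2}$: a bounded third moment of the linear part, and a second difference of mean square $O(N^{-3})$. Friedrich \cite{fri} and Chen and Shao \cite{cs} obtained bounds in terms of first differences. For accurate confidence intervals one needs more, namely an Edgeworth expansion (EE) for the Studentized statistic and a way to estimate it.

The general theorems on EE ask more of the statistic. Bentkus, G\"otze and van Zwet \cite{bgz} and Bloznelis and G\"otze \cite{bg}, who obtain smaller remainders, use Cram\'er's condition and differences of order three or four. The general result for Studentized statistics is that of Putter and van Zwet \cite{pz}. It requires, among other things, that the Hoeffding terms of order three and higher contribute only $O(N^{-7/2})$ to the mean square second difference. Gribkova and Helmers \cite[Lemma A.2]{gh} showed that for the trimmed mean this contribution has exact order $N^{-3}$, and they derived its EE by an argument special to order statistics (see also Hall and Padmanabhan \cite{hp}). Results under weak moment conditions also rely on a special form of the statistic: see Hall \cite{hall} and Bloznelis and Putter \cite{bp} for Student's statistic, and Helmers \cite{helm} and Jing and Wang \cite{jw1,jw2} for $U$-statistics and related classes.

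In this paper we show that van Zwet's conditions are enough. If they hold and the linear part is non-lattice, then the statistic Studentized by the ordinary jackknife has an EE with remainder $\oh$. Higher differences, higher moments and Cram\'er's condition are not needed, and the statistic need not be close to a $U$-statistic of degree two. The order $N^{-3}$ is exactly the limit of this result. We obtain an empirical Edgeworth expansion (EEE) in the same setting, and a bootstrap theorem for functionals that need not be smooth. The method also gives the EE for a Studentized $U$-statistic whose kernel has a moment of order $5/3$. Under that moment condition the Berry--Esseen rate was conjectured by Bentkus, Jing and Zhou \cite{bjz} and was proved only recently, by Jing, Liu, Wang and Zhou \cite{jlwz}. As in the classical theorem for sums with three moments, we claim no rate beyond $\oh$.

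We start, as in \cite{cs}, from Stein's equation and leave one observation out; we also use the zero bias transformation of Goldstein and Reinert \cite{gr}. The terms of order $N^{-1/2}$, which a Berry--Esseen proof only bounds, are evaluated by means of a local limit theorem at the scale $N^{-1/2}$ and a formula of integration by parts. The compactness argument for the local limit theorem is modelled on the proof of the renewal theorem in Feller \cite[Ch.~XI]{fel}. Only first differences enter these steps. This is why Studentization is possible: the jackknife itself uses up one difference. For earlier uses of Stein's method for EE see Schneller \cite{sch} and Fang and Liu \cite{fl}.

Section 2 contains the results and Section 3 the basic lemmas. The normalized statistic is treated in Section 4, the Studentized one in Section 5, and $U$-statistics in Section 6. Section 7 deals with the EEE and the bootstrap. In the Appendix we check the conditions for the trimmed mean and for Huber's estimator.

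\subsection*{2. The main results}

Let $X_1,\dots,X_N$ be i.i.d.\ with values in a measurable space. Unless stated otherwise, their law and all functions below may depend on $N$, and $N$ may tend to infinity along a subsequence. Let $g_i=g(X_i)$, where $Eg_1=0$ and $Eg_1^2=1$. For a symmetric statistic $T=T(X_1,\dots,X_N)$ write
\[
T=L+R,\qquad L=\sum_{i=1}^N\xi_i,\qquad \xi_i=N^{-1/2}g_i .
\]
Typically $T=\sqrt N(\hat\theta_N-\theta)/\sigma$, where $\sigma g$ is the influence function of an estimator $\hat\theta_N$. Let $E_i$ denote integration over $X_i$ alone, and let $D_iY=Y-E_iY$. We write $Z$ for a standard normal variable, and $\Phi$, $\phi$ for its distribution function ($df$) and density. Consider the following conditions.

\begin{itemize}
\item[(A)] $g_1$ converges in law to a non-lattice variable $\zeta$, and $E|g_1|^3\to E|\zeta|^3<\infty$. We put $\lambda_1=E\zeta^3$.
\item[(B$_1$)] $ER^2=O(N^{-1})$ and $E(D_1R)^2=O(N^{-2})$.
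\item[(B$_2$)] $ER^2=O(N^{-1})$ and $E(D_1D_2T)^2=O(N^{-3})$.
\item[(C)] All subsequential limits in law $(Z,\rho)$ of $(L,\sqrt NR)$ have the same regression function $m(x)=E(\rho\mid Z=x)$.
\end{itemize}

If the law of $g_1$ is fixed, (A) says that it is non-lattice with a finite third moment. If $Y_{[k]}$ is the term of order $k$ in the Hoeffding decomposition of a symmetric statistic $Y$, then
\[
NE(D_1Y)^2=\sum_k kEY_{[k]}^2,\qquad
N(N-1)E(D_1D_2Y)^2=\sum_k k(k-1)EY_{[k]}^2. \tag{2.1}
\]
Hence (B$_2$) implies (B$_1$). If $ET=0$ and $L=T_{[1]}$, the first half of (B$_2$) follows from the second half, which is van Zwet's condition. Condition (C) only serves to name the correction term. Under (A) and (B$_1$), every subsequence has a further subsequence along which it holds.

\stm{Theorem 2.1.}{Suppose that {\rm (A)}, {\rm (B$_1$)} and {\rm (C)} hold. Then $m$ has an absolutely continuous version, and, uniformly in $x$,
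\[
P(T\le x)=\Phi(x)-\frac{\phi(x)}{\sqrt N}\Big\{\frac{\lambda_1}6(x^2-1)+m(x)\Big\}+\oh. \tag{2.2}
\]}

For polynomial stochastic expansions it is classical that the correction is a conditional mean of the second order term; see Pfanzagl \cite{pf}.

To Studentize, let $\tilde T$ be a symmetric statistic of $N-1$ observations, let $T^{(i)}$ be its value at the sample without $X_i$, and put
\[
S^2=\sum_{i=1}^N(T^{(i)}-\bar T)^2,\qquad \bar T=\frac1N\sum_{i=1}^NT^{(i)} .
\]
With $\tilde T=\sqrt{N-1}(\hat\theta_{N-1}-\theta)/\sigma$, the quantity $\hat\sigma_N^2=\sigma^2S^2$ is the usual jackknife estimator of $\sigma^2$, and $T/S=\sqrt N(\hat\theta_N-\theta)/\hat\sigma_N$. A ratio with zero denominator is taken to be $0$. Conditions on $\tilde T$ are understood with the same law and the same $g$, and with $N-1$ in place of $N$. Its regression function is denoted by $\tilde m$; usually $\tilde m=m$. The next theorem is the central result of the paper.

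\stm{Theorem 2.2.}{Suppose that $T$ satisfies {\rm (A)}, {\rm (B$_1$)} and {\rm (C)}, and that $\tilde T$ satisfies {\rm (B$_2$)} and {\rm (C)}. Then $\tilde m$ has a continuously differentiable version, and
\[
\sup_x\big|P(T/S\le x)-\Phi(x)-N^{-1/2}p(x)\big|=\oh, \tag{2.3}
\]
where
\[
p(x)=\phi(x)\Big\{\frac{\lambda_1}6(2x^2+1)+x\tilde m'(x)-m(x)\Big\}. \tag{2.4}
\]
The function $p$ is continuous and vanishes at infinity.}

\hd{Remark 2.1.} It is of course enough that $T,T^{(1)},\dots,T^{(N)}$ coincide, outside an event of probability $\oh$, with statistics satisfying these conditions.

\hd{Remark 2.2.} Suppose that
\[
\sqrt NR-\lambda_0-\frac1N\sum_{i<j}\psi(X_i,X_j)\to0\quad\mbox{in }L^2, \tag{2.5}
\]
where $\psi$ is symmetric, $E\psi(x,X_1)=0$, $E\psi^2(X_1,X_2)=O(1)$ and $Eg_1g_2\psi(X_1,X_2)\to\lambda_2$. Then (C) holds with $m(x)=\lambda_0+\lambda_2(x^2-1)/2$, by Lemma 4.1(a),(d). If $\tilde m'=m'$, then (2.4) takes the form found in \cite{helm,pz,gh}:
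\[
p(x)=\frac{\phi(x)}6\big\{(2x^2+1)\lambda_1+3(x^2+1)\lambda_2-6\lambda_0\big\}. \tag{2.6}
\]
By Hoeffding's decomposition, (B$_2$) and (2.5) hold for a non-degenerate $U$-statistic of any degree with a fixed square integrable kernel. The Appendix shows that Theorem 2.2 contains the EE of \cite{gh}, and gives a natural example in which $m$ is not a polynomial.

\medskip
The order in (B$_2$) is best possible.

\stm{Theorem 2.3.}{Let $a_N\to\infty$, let the $X_i$ be standard normal, and let $g(x)=x$. There are symmetric statistics $T_N$ which satisfy {\rm (A)}, {\rm (B$_1$)}, $\sqrt N\sup|R|\to0$ and $E(D_1D_2T_N)^2\le a_NN^{-3}$ for large $N$, and for which, with $\tilde T=T_{N-1}$,
\[
\limsup_{N\to\infty}\sqrt N\,|P(T_N/S\le1)-\Phi(1)|=\infty .
\]}

In the three remaining theorems the law $P$ of the observations and the function $g$ are fixed. We write the Hoeffding decomposition of a fixed symmetric kernel $h$ as
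\[
h(x,y)=\theta+\frac\sigma2\{g(x)+g(y)+\psi(x,y)\},\qquad E\psi(x,X_1)=0,\quad\sigma>0. \tag{2.7}
\]

\stm{Theorem 2.4.}{Let $\hat\theta_N=\binom N2^{-1}\sum_{i<j}h(X_i,X_j)$. Suppose that $g$ satisfies {\rm (A)} and that $E|h(X_1,X_2)|^{5/3}<\infty$. Then $\sqrt N(\hat\theta_N-\theta)/\hat\sigma_N$ has the expansion {\rm (2.3)}, {\rm (2.6)} with $\lambda_0=0$ and $\lambda_2=Eg_1g_2\psi(X_1,X_2)$.}

The exponents $3$ and $5/3$ cannot be lowered even in a uniform Berry--Esseen bound \cite{jlwz}.

Since $p$ need not depend on finitely many parameters, we estimate it by interpolation from subsamples. This device is due to Bertail \cite{ber}; see also \cite{bigz}. It presupposes an EE, which Theorems 2.2 and 2.4 supply. Take $b\to\infty$ with $b\le\sqrt N/\log^2N$, and form $q=\lfloor N/b\rfloor$ disjoint blocks of $b$ observations. Let $\hat\theta_{b,j}$ and $\hat\sigma_{b,j}$ be computed from the $j$th block, and put
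\[
\hat p(x)=\sqrt b\,\Big(\frac1q\sum_{j=1}^qI\{\sqrt b(\hat\theta_{b,j}-\hat\theta_N)/\hat\sigma_{b,j}\le x\}-\Phi(x)\Big).
\]
Let $F_{N,S}$ be the $df$ of $\sqrt N(\hat\theta_N-\theta)/\hat\sigma_N$.

\stm{Theorem 2.5.}{Suppose that the whole sequence $\sqrt N(\hat\theta_N-\theta)/\sigma$ satisfies {\rm (A)}, {\rm (B$_2$)} and {\rm (C)}, or that $\hat\theta_N$ is as in Theorem 2.4. Then, for every $\eta>0$,
\[
P\Big(\sup_x|F_{N,S}(x)-\Phi(x)-N^{-1/2}\hat p(x)|>\eta N^{-1/2}\Big)=\oh, \tag{2.8}
\]
and, for every real $z$,
\[
P\Big(\frac{\sqrt N(\hat\theta_N-\theta)}{\hat\sigma_N}\le z-\frac{\hat p(z)}{\sqrt N\phi(z)}\Big)=\Phi(z)+\oh. \tag{2.9}
\]}

Finally, let $\hat\theta_n=\theta(P_n)$, where $P_n$ is the empirical law of $X_1,\dots,X_n$. Let $P_n^*$ be the empirical law of $n$ independent draws from $P_N$. Let $F_{N,S}^*$ be the conditional $df$ of $\sqrt N(\theta(P_N^*)-\theta(P_N))/\hat\sigma_N^*$, where $\hat\sigma_N^*$ is the jackknife estimator computed from the resample.

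\stm{Theorem 2.6.}{Let $h$ be as in {\rm (2.7)} with $\theta=\theta(P)$. Suppose that $g$ satisfies {\rm (A)} and that $Eh^2(X_1,X_2)+Eh^2(X_1,X_1)<\infty$. Put $\Delta(Q)=\theta(Q)-\iint h\,dQ\,dQ$, and assume that
\[
E\Delta(P_n)^2=o(n^{-2}),\qquad E(D_1D_2\theta(P_n))^2=O(n^{-4}). \tag{2.10}
\]
Assume also that {\rm (2.10)} holds for $P_n^*$, $n=N-1,N$, conditionally on the sample, with $o_p$ and $O_p$ in place of $o$ and $O$. Then $\sup_x|F^*_{N,S}(x)-F_{N,S}(x)|=o_p(N^{-1/2})$.}

\subsection*{3. Auxiliary results}

Condition (A) is assumed from now on. We write $\|\cdot\|$ for the $L^2$ norm, $C$ for constants not depending on $N$, and $[y]_a=\max(-a,\min(y,a))$. By (A), $|g_1|^3$ is uniformly integrable, so that
\[
NE|\xi_1|^3=O(N^{-1/2}),\qquad NE\xi_1^2\min(1,\xi_1^2)=\oh. \tag{3.1}
\]
If $A$ does not depend on $X_1$, $\|A\|=O(N^{-1/4})$ and $\|B\|=O(N^{-3/4})$, then
\[
\big\|\xi_1\min(1,|\xi_1|+|A|+|B|)\big\|=O(N^{-3/4}). \tag{3.2}
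\]
Indeed, the variable is bounded in absolute value by $|\xi_1|^{3/2}+|\xi_1A|+|B|$, as one sees by considering $|\xi_1|>1$ and $|\xi_1|\le1$ separately.

For a symmetric statistic $Y$ define
\[
\|Y\|_*^2=\|Y\|^2+N\|D_1Y\|^2,\qquad \dd_iY=NE_i(\xi_iY),\qquad \dd Y=\frac1N\sum_{i=1}^N\dd_iY .
\]
Then $\dd Y$ is symmetric, $E\,\dd Y=ELY$, and $\|\dd Y\|\le\|\dd_1Y\|\le\sqrt N\|D_1Y\|$. Note also that $\|D_1Y\|\le\|Y-Y'\|$ whenever $Y'$ does not depend on $X_1$. We call $Y$ {\it small} if $\|Y\|_*=o(N^{-1/4})$. This is much weaker than (B$_1$), and the difference is what will allow for heavy tails.

Let $\xi^*$ be independent of the observations, with density $t\mapsto NE\xi_1I\{\xi_1>t\}$. By Fubini's theorem (cf.\ \cite{gr}),
\[
NE\xi_1f(\xi_1)=Ef'(\xi^*) \tag{3.3}
\]
for Lipschitz $f$. Likewise $E\sqrt N\xi^*=Eg_1^3/2$ and $E(\sqrt N|\xi^*|-t)_+=E|g_1|(|g_1|-t)_+^2/2$ for $t\ge0$. In particular $\sqrt N\xi^*$ is uniformly integrable.

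Let $\cU$ be the class of left-continuous functions $u$ with $|u|\le1$ and total variation at most $2$. The function $f_x(y)=\{\Phi(\min(x,y))-\Phi(x)\Phi(y)\}/\phi(y)$ solves Stein's equation
\[
f_x'(y)-yf_x(y)=I\{y\le x\}-\Phi(x),
\]
which we also use to define $f_x'(x)$. It is known that $0<f_x\le\sqrt{2\pi}/4$, that $|f'_x|\le1$, and that $yf_x(y)$ is increasing \cite[Lemma 2.3]{cgs}. The limits of $yf_x(y)$ at $\mp\infty$ are $\Phi(x)-1$ and $\Phi(x)$. Hence $f_x$ is unimodal, and both $f_x$ and $f_x'$ belong to $\cU$.

In the rest of this section $W=L+\Theta$, where $\Theta$ is small. We put $W_j=E_1\cdots E_jW$, $d=D_1\Theta$ and $\eps=\|\Theta\|_*$. Thus $W=W_1+\xi_1+d$ and $NEd^2\le\eps^2=\oh$. All error terms are uniform in $x$ and in $u\in\cU$.

\stm{Lemma 3.1.}{For $a\ge0$ and $1\le j\le N/2$, with $C$ independent of $a$ and $j$,
\[
\sup_xP(|W_j-x|\le a)\le C(a+N^{-1/2}). \tag{3.4}
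\]
If $u\in\cU$ and $f$ is a primitive of $u$, then
\[
ELf(W)=Eu(W_1+\xi^*)+E\,u(W_1)\dd_1\Theta+\oh, \tag{3.5}
\]
\[
\|u(W)-u(W_1)\|+\|u(W_1+\xi^*)-u(W_1)\|=O(N^{-1/4}). \tag{3.6}
\]}

\hd{Proof.} Let $Q(a)=\sup_xP(|W_1-x|\le a)$ and $q=Q(N^{-1/2})$, so that $Q(a)\le q(1+a\sqrt N)$. Let $\omega(a)$ be the mass given to $[W_1-a,W_1+a]$ by the measure $|du|$. Then $\omega\le2$, and Fubini's theorem gives $E\omega(a)^2\le4Q(a)$. By symmetry $ELf(W)=NE\xi_1f(W)$, and
\[
f(W)=f(W_1+\xi_1)+u(W_1)\,d+\int_0^d\{u(W_1+\xi_1+t)-u(W_1)\}\,dt .
\]
By (3.3), the first two terms yield the two main terms of (3.5). In the third we distinguish $|d|>|\xi_1|$ and $|d|\le|\xi_1|$. Since $W_1$ and $\xi_1$ are independent, the error in (3.5) is at most
\[
2NEd^2+N\|d\|\,\|\xi_1\omega(2|\xi_1|)\|
\le2\eps^2+2\eps\{NE\xi_1^2Q(2|\xi_1|)\}^{1/2}\le2\eps^2+C\eps\sqrt q. \tag{3.7}
\]

Now take $a=(E|g_1|^3+2)N^{-1/2}$, $u=I_{(x-a,x+a]}$ and $f(y)=[y-x]_a$. By Markov's inequality for $|\xi^*|$, we have $Eu(W_1+\xi^*)\ge\frac12P(|W_1-x|\le N^{-1/2})$. Also $|ELf(W)|\le a$ and $|Eu(W_1)\dd_1\Theta|\le\eps Q(a)^{1/2}$. Taking the supremum over $x$, we get $q/2\le a+2\eps^2+C\eps\sqrt q$. Therefore
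\[
q\le C(N^{-1/2}+\eps^2),
\]
where $C$ depends only on a bound for $E|g_1|^3$. This proves (3.4) for $j=1$, and (3.5) follows from (3.7).

For general $j$ apply the same bound to $(N/n)^{1/2}W_{j-1}$, $n=N-j+1$. This is a statistic of the same form in $n$ observations, and its remainder has $\|\cdot\|_*$ norm at most $\sqrt2\eps$. Finally, the squares of the two norms in (3.6) are at most $4P(|d|>N^{-1/2})+4EQ(|\xi_1|+N^{-1/2})$ and $4EQ(|\xi^*|)$. Both are $O(N^{-1/2})$. $\Box$

\medskip
By (3.6) and symmetry, for every small $Y$,
\[
E\,u(W_1)\dd_1Y=E\,u(W)\dd Y+\oh. \tag{3.8}
\]
The next lemma is the only place where the non-lattice condition is used.

\stm{Lemma 3.2.}{For every $t>0$,\quad $\sup_x|\sqrt NP(x<W_1\le x+tN^{-1/2})-t\phi(x)|\to0$.}

\hd{Proof.} Take any sequence $x_N$. Passing to a subsequence, assume that $x_N\to x\in[-\infty,\infty]$. Define measures
\[
\mu_{N,j}(B)=\sqrt N\,P(\sqrt N(W_j-x_N)\in B).
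\]
By (3.4) they give mass at most $C$ to every interval of length one. Along a further subsequence $\mu_{N,j}\to\mu_j$ vaguely for every $j\ge1$, and the $\mu_j$ obey a bound of the same kind, uniformly in $j$. It suffices to show that $\mu_1$ is $\phi(x)$ times Lebesgue measure, where $\phi(\pm\infty)=0$.

We have $W_j=W_{j+1}+\xi_{j+1}+d_j$, where $d_j=E_1\cdots E_jD_{j+1}\Theta$. For $0<\eta<1$,
\[
\sqrt NP(\sqrt N|d_j|>\eta)\le\sqrt N\eps^2/\eta^2\to0 .
\]
Hence, for a Lipschitz function $F$ with compact support,
\[
\int F\,d\mu_{N,j}=E\int F(y+g_1)\,\mu_{N,j+1}(dy)+O(\eta)+o(1).
\]
The functions $s\mapsto\int F(y+s)\mu_{N,j+1}(dy)$ are uniformly bounded and equicontinuous. Letting $N\to\infty$ and then $\eta\to0$, we get $\mu_j=\mu_{j+1}*\nu$, where $\nu$ is the law of $\zeta$. Thus $\mu_1=\mu_{j+1}*\nu^{*j}$ for all $j$.

Let $v$ be the characteristic function of $\nu$, and let $\varphi\in C_c^\infty(\mathbb R\setminus\{0\})$. Put $F_j(y)=\int e^{isy}\varphi(s)v(s)^j\,ds$. Then $\int F_0\,d\mu_1=\int F_j\,d\mu_{j+1}$. On the support of $\varphi$ we have $|v|\le\gamma$ for some $\gamma\in(0,1)$, and $v'$, $v''$ are bounded. Two integrations by parts give $|F_j(y)|\le Cj^2\gamma^j/(1+y^2)$. Letting $j\to\infty$, we find $\int F_0\,d\mu_1=0$. So the Fourier transform of the tempered distribution $\mu_1$ is supported at the origin, and $\mu_1$ has a polynomial density. Because unit intervals have bounded mass, this density is a constant $c$.

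To find $c$, use (3.5) with $a=N^{-1/2}$, $u=I_{(x_N-a,x_N+a]}$ and $f(y)=[y-x_N]_a$, and multiply by $\sqrt N$. Since $(L,W)$ converges in law to $(Z,Z)$ and $EL^2=1$, the left side tends to $EZ\,{\rm sign}(Z-x)=2\phi(x)$. The first term on the right is $E\mu_{N,1}((-1,1]-\sqrt N\xi^*)$, which tends to $2c$. The second is $O(\sqrt N\eps N^{-1/4})=o(1)$. Hence $c=\phi(x)$. $\Box$

\medskip
We record some Gaussian identities. Let $m$ be absolutely continuous with $E|m'(Z)|<\infty$. By Fubini's theorem and dominated convergence, $E|Zm(Z)|<\infty$ and $m\phi$ vanishes at infinity. Since $(\phi f_x)'=\phi\,(I_{(-\infty,x]}-\Phi(x))$ and $(\phi f_x')'=\phi f_x-\phi(x)\delta_x$, integration by parts gives $EZm(Z)=Em'(Z)$ and
\[
Em(Z)(I\{Z\le x\}-\Phi(x))=-Em'(Z)f_x(Z), \tag{3.9}
\]
\[
E\{m(Z)f_x(Z)+m'(Z)f_x'(Z)\}=m(x)\phi(x). \tag{3.10}
\]

\stm{Lemma 3.3.}{We have
\[
P(W\le x)=\Phi(x)-\frac{\lambda_1}{6\sqrt N}(x^2-1)\phi(x)-E\{f_x(W)\Theta+f_x'(W)\dd\Theta\}+\oh .
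\]}

\hd{Proof.} Let $u=f_x'$. By Stein's equation, (3.5) and (3.8),
\[
P(W\le x)-\Phi(x)=E\{u(W)-u(W_1+\xi^*)\}-E\{f_x(W)\Theta+u(W)\dd\Theta\}+\oh .
\]
For every $\eta>0$, Lemma 3.2 gives
\[
E|u(W)-u(W_1+\xi_1)|\le2P(|d|>\eta N^{-1/2})+2Q(\eta N^{-1/2})\le(C\eta+o(1))N^{-1/2}.
\]
So we may replace $u(W)$ by $u(W_1+\xi_1)$ in the first expectation. Next,
\[
\sqrt NE\{u(W_1+tN^{-1/2})-u(W_1)\}=\int\sqrt N\{P(W_1\le y)-P(W_1\le y-tN^{-1/2})\}\,du(y).
\]
This is bounded by $C(1+|t|)$. By Lemma 3.2 and monotonicity of the integrand in $t$, it equals $t\int\phi\,du+o(1)$, uniformly for bounded $t$. Substitute for $t$ the uniformly integrable variables $g_1$ and $\sqrt N\xi^*$, whose means are $0$ and $\lambda_1/2+o(1)$. We obtain
\[
\sqrt NE\{u(W_1+\xi_1)-u(W_1+\xi^*)\}=-\frac{\lambda_1}2\int\phi\,du+o(1).
\]
Finally, $\int\phi\,du=EZf_x'(Z)=E(Z^2-1)f_x(Z)$. By (3.10) with $m(y)=y^2-1$, this common value is $(x^2-1)\phi(x)/3$. $\Box$

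\medskip
The last lemma of this section is the analogue of (3.9) for statistics.

\stm{Lemma 3.4.}{If $Y$ is small, then\quad $EY(I\{W\le x\}-\Phi(x))=-Ef_x(W)\dd Y+\oh$.}

\hd{Proof.} Write $f=f_x$ and $Y_1=E_1Y$. By symmetry,
\begin{align*}
EYLf(W)={}&NE\xi_1Yf(W_1)+NE\xi_1Y_1\{f(W_1+\xi_1)-f(W_1)\}\\
&+NE\xi_1Y_1\{f(W)-f(W_1+\xi_1)\}+NE\xi_1(D_1Y)\{f(W)-f(W_1)\}.
\end{align*}
The first term is $Ef(W)\dd Y+\oh$ by (3.8). The second equals $EY_1f'(W_1+\xi^*)$ by (3.3), and hence $EYf'(W)+\oh$ by (3.6). The third is at most $\sqrt N\|Y\|\,\|d\|=\oh$. The fourth is $\oh$ by (3.2), because $|f(W)-f(W_1)|\le\min(1,|\xi_1|+|d|)$ and $\|D_1Y\|=o(N^{-3/4})$. Since $|EY\Theta f(W)|\le\|Y\|\eps=\oh$, the assertion follows from Stein's equation. $\Box$

\subsection*{4. Proof of Theorem 2.1}

Let $s$ be a function with $E|s(Z)|<\infty$. We say that an integrable symmetric statistic $Y$ has the {\it profile} $s$ if, for every small $\Theta$,
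\[
\sup_{u\in\cU}|\sqrt NE\,Yu(L+\Theta)-Es(Z)u(Z)|\to0 .
\]
It suffices to check this uniformly over the indicators of the half-lines $(-\infty,x]$, $x\le\infty$. The profile is unique almost everywhere and linear in $Y$, and it is $0$ if $E|Y|=\oh$. We call $Y$ {\it regular} if $Y$ is small, $\sqrt NEY$ converges, and $\dd Y$ has a profile. A statistic has {\it degree} at most $k$ if its Hoeffding terms of order greater than $k$ vanish.

\stm{Lemma 4.1.}{Let $Y$ be a symmetric statistic.

{\rm (a)} Suppose that $\sqrt NY$ is uniformly integrable. Then the following are equivalent: $Y$ has the profile $s$; every subsequential limit $(Z,\rho)$ of $(L,\sqrt NY)$ satisfies $E(\rho\mid Z)=s(Z)$; and $\sqrt NEY\varphi(L)\to Es(Z)\varphi(Z)$ for all bounded Lipschitz $\varphi$.

{\rm (b)} A regular $Y$ has an absolutely continuous profile $m$, and the profile of $\dd Y$ is $m'$.

{\rm (c)} If $\|Y\|_*=O(N^{-1/2})$ and $Y$ has a profile, then $Y$ is regular.

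{\rm (d)} Suppose that $Y$ has degree at most two, $\|Y\|=o(N^{-1/4})$, $\sqrt NEY\to\lambda_0$, $\sqrt NELY\to0$ and $N^{3/2}Eg_1g_2Y\to\lambda_2$. Then $Y$ is regular with profile $\lambda_0+\lambda_2(x^2-1)/2$.}

\hd{Proof.} (a) The pairs are tight. Along a subsequence with limit $(Z,\rho)$, the pair $(L+\Theta,\sqrt NY)$ has the same limit. Hence $\sqrt NEY\varphi(L)\to E\rho\varphi(Z)$, and $\sqrt NEY_\pm I\{L+\Theta\le x\}\to E\rho_\pm I\{Z\le x\}$ for $x\le\infty$. The latter convergence is uniform, since the functions are monotone and the limits continuous. This gives the equivalences.

(b) Let $s$ be the profile of $\dd Y$. Choose $m$ with $m'=s$ and $Em(Z)=\lim\sqrt NEY$. Since $f_x\in\cU$, Lemma 3.4 and (3.9) show that $m$ is the profile of $Y$.

(c) Clearly $Y$ is small and $\sqrt NEY$ converges. Since $\sqrt N\dd Y$ is bounded in $L^2$, by (a) every subsequence contains one along which $\dd Y$ has a profile. By (b) this is the derivative of the profile of $Y$, so it does not depend on the subsequence.

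(d) The statistic $\dd Y$ has degree at most one, and $\dd\dd Y$ is the constant $(N-1)Eg_1g_2Y$. By (2.1), $Y$ and $\dd Y$ are small. Apply (b) first to $\dd Y$, whose profile is then $\lambda_2x$, and next to $Y$. $\Box$

\stm{Lemma 4.2.}{If $\Theta$ is regular with profile $m$, then $L+\Theta$ has the expansion {\rm (2.2)}.}

\hd{Proof.} Use Lemma 3.3. Since $f_x,f_x'\in\cU$, Lemma 4.1(b) and (3.10) give
$\sqrt NE\{f_x(W)\Theta+f_x'(W)\dd\Theta\}=m(x)\phi(x)+o(1)$, uniformly in $x$. $\Box$

\hd{Proof of Theorem 2.1.} By (B$_1$), $\|R\|_*=O(N^{-1/2})$. By (C) and Lemma 4.1(a),(c), $R$ is regular with profile $m$. Now apply Lemma 4.2. $\Box$

\subsection*{5. Proofs of Theorems 2.2 and 2.3}

Put $\bx_i=\xi_iI\{|\xi_i|\le1\}$ and $\bar L=\sum\bx_i$, and let
\[
K=[\bar L]_{\log N},\qquad K'=[\bar L-\bx_1]_{\log N},\qquad w=1+|K|.
\]
A prime on a random variable will indicate that it does not depend on $X_1$. Note that $|K-K'|\le|\bx_1|$, so $w/2\le1+|K'|\le2w$. Since $|E\bx_1|\le1/N$, we have $Ee^{\pm\bx_1}\le1+2/N$ and $Ee^{|\bar L|}\le2e^2$. Hence $w$ is bounded in every $L^k$, and by (3.1)
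\[
P(\max|\xi_i|>1)+P(|\bar L|>\log N-2)+\|K-L\|^2=\oh. \tag{5.1}
\]
We call $J$ {\it admissible} if it is regular, $\sqrt Nw\,\dd J$ is uniformly integrable, and, for some $J'$,
\[
\|wJ\|=o(N^{-1/4}),\qquad\|w(J-J')\|=o(N^{-3/4}). \tag{5.2}
\]
Sums of admissible statistics are admissible.

\stm{Lemma 5.1.}{Let $R$ be regular with profile $m$, and let $J$ be admissible with profile $s$. Let $T$ and $S\ge0$ be any random variables such that $T=L+R$ and $S^2=1+J$ with probability $1-\oh$. Then $T/S$ has the expansion {\rm (2.2)} with $m(x)-xs(x)/2$ in place of $m(x)$.}

\hd{Proof.} Choose $\chi\in C_c^\infty(\mathbb R)$ with $\chi(v)=(1+v)^{-1/2}-1$ for $|v|\le1/2$. Put
\[
M=K+[R]_1,\qquad M'=K'+[E_1R]_1,\qquad\delta=J-J',\qquad\Theta=R+M\chi(J).
\]
By (5.1) and Chebyshev's inequality, with probability $1-\oh$ we have $K=L$, $|R|\le1$ and $|J|\le1/2$, and hence $T/S=L+\Theta$. By Lemma 4.2 it suffices to prove that $\Theta$ is regular with profile $m(x)-xs(x)/2$.

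We have $|M|\le w$, $|M\chi(J)|\le Cw|J|$ and
\[
M\chi(J)-M'\chi(J')=(M-M')\chi(J')+M\{\chi(J)-\chi(J')\}. \tag{5.3}
\]
The right side is bounded by $C(|\xi_1J'|+|D_1R|+w|\delta|)$. Hence $\Theta$ is small.

Write $A\simeq B$ if $E|A-B|=\oh$. Since $|M\chi(J)+KJ/2|\le C(|RJ|+wJ^2)$, we have $M\chi(J)\simeq-KJ/2\simeq-LJ/2$. As $ELJ=E\,\dd J$, it follows that
\[
\sqrt NE\Theta\to Em(Z)-\tfrac12Es'(Z)=E\{m(Z)-\tfrac12Zs(Z)\}. \tag{5.4}
\]

Now apply $\dd_1$ to (5.3). The left side gives $\dd_1(M\chi(J))$, and the first term on the right gives $\chi(J')\dd_1M$. We have $|\dd_1K|\le1$, and $\dd_1K=NE\bx_1^2=1-\oh$ on the event $|\bar L-\bx_1|\le\log N-1$. Also $\|\dd_1[R]_1\|\le\sqrt N\|D_1R\|$. Thus $\|\dd_1M-1\|=o(N^{-1/4})$, and
\[
\chi(J')\dd_1M\simeq\chi(J')\simeq-J/2 .
\]
For the second term on the right of (5.3), use $|M-K'|\le|\bx_1|+\min(1,|R|)$ and $|\chi(J)-\chi(J')+\delta/2|\le C|\delta|\min(1,|J'|+|\delta|)$. These give
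\[
\big|M\{\chi(J)-\chi(J')\}+K'\delta/2\big|\le Cw|\delta|\min(1,|\xi_1|+|E_1R|+|J'|+|D_1R|+|\delta|).
\]
By (3.2), (5.2) and the Cauchy--Schwarz inequality, $N|\xi_1|$ times this bound has expectation $\oh$. So the second term contributes $-K'\dd_1J/2\simeq-K\dd_1J/2$. The same holds for every $\dd_i$ by symmetry. Averaging over $i$, we obtain
\[
\dd\Theta\simeq\dd R-\tfrac12(J+K\dd J).
\]
Both $\sqrt N\dd J$ and $\sqrt NK\dd J$ are uniformly integrable, and $K-L\to0$ in probability. By Lemma 4.1(a), $K\dd J$ has the profile $xs'(x)$. Hence the profile of $\dd\Theta$ is the derivative of $m(x)-xs(x)/2$. Together with (5.4) and Lemma 4.1(b), this completes the proof. $\Box$

\stm{Lemma 5.2.}{If $Y,Y_1,\dots,Y_N$ have degree at most two (they need not be symmetric), then
\[
\|wY\|\le C\|Y\|,\qquad\Big\|\sum\bx_iY_i\Big\|^2\le C\sum\|Y_i\|^2 .
\]
In particular, a symmetric $J$ of degree at most two with $\|J\|=o(N^{-1/4})$ is small and satisfies {\rm (5.2)} with $J'=E_1J$.}

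\hd{Proof.} Let $G_1,\dots,G_N$ have degree at most three. Each Hoeffding component of $\sum D_iG_i$, indexed by a subset of $\{1,\dots,N\}$, receives contributions from at most three indices $i$. Hence
\[
\Big\|\sum G_i\Big\|\le\Big(3\sum\|G_i\|^2\Big)^{1/2}+\sum\|E_iG_i\| .
\]
For $G_i=\bx_iY_i$ use $\|G_i\|\le\|Y_i\|$ and $\|E_iG_i\|\le N^{-1/2}\|Y_i\|$. For $G_i=\bx_iY$ use
\[
\|G_i\|\le N^{-1/2}\|Y\|+\|D_iY\|,\qquad\|E_iG_i\|\le N^{-1}\|Y\|+N^{-1/2}\|D_iY\|,
\]
together with $\sum\|D_iY\|^2\le2\|Y\|^2$ and $w\le1+|\bar L|$. $\Box$

\medskip
Below $\xi=(\xi_i)$ and $\bx=(\bx_i)$ are vectors in $\mathbb R^N$, and $|\cdot|$ is the Euclidean norm. Put $V=|\bx|^2-1$. By (3.1), $EV$ and $EV^2$ are $\oh$, and $\sqrt N\dd V=N^{3/2}E\bx_1^3\to\lambda_1$. By Lemmas 5.2 and 4.1(b),
\[
V\mbox{ is admissible with profile }\lambda_1x. \tag{5.5}
\]

\hd{Proof of Theorem 2.2.} Write $T^{(i)}=L-\xi_i+R^{(i)}$ and $\bar R=N^{-1}\sum R^{(i)}$. The statistic $R^{(N)}$ differs from the remainder of $\tilde T$ by a linear statistic of norm $O(1/N)$. So (B$_2$) and (2.1) give
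\[
\|R^{(N)}\|=O(N^{-1/2}),\qquad\|D_1R^{(N)}\|=O(N^{-1}),\qquad\|D_1D_2R^{(N)}\|=O(N^{-3/2}).
\]
In particular $\|\bar R\|_*=O(N^{-1/2})$. For bounded Lipschitz $\varphi$, condition (C) gives
\[
\sqrt NE\bar R\varphi(L)=\sqrt NER^{(N)}\varphi(L)\to E\tilde m(Z)\varphi(Z).
\]
By Lemma 4.1, $\bar R$ is regular and $\dd\bar R$ has the profile $\tilde m'$.

We have $S=|\xi+r|$, where $r_i=\bar R-R^{(i)}-L/N$. Since $E_iR^{(j)}=E_jR^{(i)}$,
\[
r_i=\frac1N\sum_{j\ne i}(D_iR^{(j)}-D_jR^{(i)})-\frac LN ,
\]
and, for $i\ne1$,
\[
D_1r_i=\frac1N\sum_{j\ne1,i}(D_1D_iR^{(j)}-D_1D_jR^{(i)})-\frac1N(D_1R^{(i)}+\xi_1).
\]
Thus $\|r_i\|=O(N^{-1})$ and $\|D_1r_i\|=O(N^{-3/2})$ for $i\ne1$, while $\|r_1\|=\|r_2\|$. With $r'=(0,E_1r_2,\dots,E_1r_N)$ we get
\[
E|r|^2+E|r'|^2=O(N^{-1}),\qquad E|r-r'|^2=O(N^{-2}). \tag{5.6}
\]

Choose $\eta\in C_c^\infty(\mathbb R)$ with $\eta(t)=t$ on $[0,9]$, and put $\Psi(y)=\eta(|y|^2)$ for $y\in\mathbb R^N$. The gradient of $\Psi$ and the operator norm of its Hessian are bounded uniformly in $N$. Define the symmetric statistic
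\[
\Gamma=\Psi(\bx+r)-\Psi(\bx).
\]
With probability $1-\oh$ we have $\xi=\bx$, $|\bx|\le2$ and $|r|\le1$, and then $S^2=1+V+\Gamma$. Let $\Gamma'$ be obtained from $\Gamma$ by replacing $\bx_1$ by $0$ and $r$ by $r'$. Then
\[
|\Gamma|\le C|r|,\qquad|\Gamma-\Gamma'|\le C|r-r'|+C|\xi_1||r'| .
\]
By (5.6), $\|\Gamma\|=O(N^{-1/2})$ and $\|\Gamma-\Gamma'\|=O(N^{-1})$. Since $w\le1+\log N$, $\Gamma$ satisfies (5.2). Moreover $\|\Gamma\|_*=O(N^{-1/2})$, so $\sqrt Nw\,\dd\Gamma$ is bounded in $L^{3/2}$.

It remains to find the profile of $\Gamma$. We have $\Gamma=\langle\nabla\Psi(\bx),r\rangle+O(|r|^2)$. The vector $\nabla\Psi(\bx)-2\xi$ vanishes with probability tending to one, and its norm is at most $C|\xi|$. As $|\xi|^2$ is uniformly integrable, $E|\nabla\Psi(\bx)-2\xi|^2\to0$. Hence, for bounded Lipschitz $\varphi$,
\[
\sqrt NE\Gamma\varphi(L)=2N^{3/2}E\xi_1r_1\varphi(L)+o(1)=2N^{3/2}E\xi_1r_1\varphi(L-\xi_1)+o(1),
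\]
where the second step uses (3.2). In the last expectation the term $R^{(1)}$ of $r_1$ drops out, because it does not depend on $X_1$. The term $L/N$ contributes $O(N^{-1/2})$ to the right side. What remains is
\[
2\sqrt NE\varphi(L-\xi_1)\dd_1\bar R=2\sqrt NE\varphi(L)\dd\bar R+o(1)\to2E\tilde m'(Z)\varphi(Z).
\]
By Lemma 4.1(a),(c), $\Gamma$ is regular, and hence admissible, with profile $2\tilde m'$. In particular $\tilde m'$ has an absolutely continuous version.

By (5.5), Lemma 5.1 applies with $J=V+\Gamma$ and $s(x)=\lambda_1x+2\tilde m'(x)$. This gives (2.3) and (2.4). The function $p/\phi$ is absolutely continuous, and its derivative is integrable with respect to $\phi$. So $p$ is continuous and vanishes at infinity. $\Box$

\hd{Proof of Theorem 2.3.} Take $\varphi\in C_c^\infty(\mathbb R)$ with $\varphi(0)=0$ and $\varphi'(0)=1$. Put
\[
\rho_k(x)=k^{-1}\varphi(k^2(x-1)),\qquad T_{N,k}=L+N^{-1/2}\rho_k(L).
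\]
The Gaussian Poincar\'e inequality ${\rm Var}F(Z)\le EF'(Z)^2$, applied in $X_1$ and then in $X_2$, gives
\[
N^2E(D_1(T_{N,k}-L))^2\le E\rho_k'(Z)^2\le C,\qquad N^3E(D_1D_2T_{N,k})^2\le E\rho_k''(Z)^2\le Ck^4 ,
\]
with $C$ independent of $k$. For fixed $k$, Theorem 2.2 applies with $m=\tilde m=\rho_k$ and $\lambda_1=0$. Hence $\sqrt N\{P(T_{N,k}/S\le1)-\Phi(1)\}\to k\phi(1)$. Choose $N_k\ge N_{k-1}+2$ so large that this quantity exceeds $k\phi(1)/2$ at $N=N_k$, and that $a_N\ge Ck^4$ for $N\ge N_k-1$. Put $T_N=T_{N,k}$ for $N_k-1\le N<N_{k+1}-1$. This sequence has all the stated properties. $\Box$

\subsection*{6. Proof of Theorem 2.4}

Write $\psi_{ij}=\psi(X_i,X_j)$. We truncate both the kernel and its conditional moment, as is also done in \cite{jlwz}. Put
\[
\kappa(x)=E|\psi(x,X_1)|^{5/3},\qquad\kappa_N(x)=E|\psi(x,X_1)|^{5/3}I\{|\psi(x,X_1)|>N^{3/2}\},
\]
and let $G=\{x:\kappa(x)\le N^{3/2}\}$. Then $E\kappa_N(X_1)\to0$ and $\pi_N=P(X_1\notin G)=o(N^{-3/2})$. Define
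\[
\bar\psi(x,y)=\psi(x,y)I\{|\psi(x,y)|\le N^{3/2}\}I_G(x)I_G(y),\qquad\ell(x)=E\bar\psi(x,X_1).
\]
With probability $1-\oh$ we have $\bar\psi_{ij}=\psi_{ij}$ for all $i\ne j$. We claim that
\[
E\bar\psi_{12}^2=o(N^{1/2}),\qquad E\bar\psi_{12}=o(N^{-1}),\qquad E\ell^2(X_1)+E|g_1\ell(X_1)|=\oh. \tag{6.1}
\]
The first bound follows by dominated convergence. Since $E\psi(x,X_1)=0$, the mean of $\psi_{12}$ over $\{X_1,X_2\in G\}$ equals its mean over $\{X_1\notin G,X_2\notin G\}$. So H\"older's inequality gives $|E\bar\psi_{12}|\le N^{-1}E\kappa_N+C\pi_N^{4/5}$, which is the second bound. Similarly $|\ell|\le I_G\,(N^{-1}\kappa_N+\kappa^{3/5}\pi_N^{2/5})$. Since $\kappa_N\le\kappa\le N^{3/2}$ on $G$,
\[
E\ell^2\le2N^{-1/2}E\kappa_N+CN^{3/10}\pi_N^{4/5},\qquad
(E|\ell|^{3/2})^{2/3}\le N^{-1/2}(E\kappa_N)^{2/3}+C\pi_N^{2/5}.
\]
As $g_1\in L^3$, this proves (6.1).

In this section put
\[
R=\frac1{\sqrt N(N-1)}\sum_{i<j}\bar\psi_{ij},\qquad r_i=\frac1{\sqrt N(N-2)}\sum_{j\ne i}\bar\psi_{ij}.
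\]
When no $\psi_{ij}$ is changed by the truncation, a direct computation gives $T=L+R$ and
\[
S^2=\frac N{N-1}\Big\{|\xi+r|^2-\frac1N\Big(L+\frac{2(N-1)}{N-2}R\Big)^2\Big\}. \tag{6.2}
\]
By (6.1), each of $ER=\sqrt NE\bar\psi_{12}/2$, $ELR=Eg_1\ell(X_1)$ and ${\rm Var}R\le E\ell^2+E\bar\psi_{12}^2/(N-1)$ is $\oh$. Also $N^{3/2}Eg_1g_2R\to\lambda_2$ by dominated convergence. By Lemma 4.1(d), $R$ is regular with profile $\lambda_2(x^2-1)/2$.

Let $r_1'=0$, and for $i\ne1$ let $r_i'$ be $r_i$ without the term $j=1$. Since $Er_1^2\le C(N^{-2}E\bar\psi_{12}^2+N^{-1}E\ell^2)=o(N^{-3/2})$, Lemma 5.2, applied to each coordinate, yields
\[
Ew^2|r|^2=\oh,\qquad Ew^2|r-r'|^2=o(N^{-3/2}). \tag{6.3}
\]
With probability $1-\oh$,
\[
|\xi+r|^2=1+V+2U+\Omega,\qquad U=\sum\bx_ir_i,\qquad\Omega=\min(1,|r|^2).
\]

Consider $\Omega$, and put $\Omega'=\min(1,|r'|^2)$. Then $\Omega\le|r|$ and
\[
|\Omega-\Omega'|\le2|r-r'|\min(1,|r'|+|r-r'|).
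\]
So (5.2) holds for $\Omega$. By (3.2) and (6.3), $Ew|\dd_1\Omega|\le4NEw|\xi_1||\Omega-\Omega'|=\oh$. Also $E\Omega=\oh$. Thus $\Omega$ is admissible with profile $0$.

The statistic $U$ has degree at most two. By Lemma 5.2, $\|U\|=o(N^{-1/4})$ and (5.2) holds. By (6.1), $|EU|\le CE|g_1\ell(X_1)|=\oh$. Furthermore,
\[
\sqrt N\dd_1U=N^{3/2}E_1(\bx_1^2r_1)+\frac1{N-2}\sum_{i\ge2}\sqrt N\,\bx_i\,E_1(g_1\bar\psi_{1i}).
\]
The first term has norm at most $N^{3/2}\|\bx_1^2\|\,\|r_1\|\to0$. The summands in the second are dominated by $C|g_i|\kappa(X_i)^{3/5}\in L^{15/14}$, and converge in that space to $g_iE_1(g_1\psi_{1i})$. By the law of large numbers $\sqrt N\dd_1U\to\lambda_2$ in $L^{15/14}$, and the same follows for $\sqrt N\dd U$. Since $w$ is bounded in every $L^k$, $U$ is admissible with profile $\lambda_2x$.

Lemma 5.1 with $s(x)=(\lambda_1+2\lambda_2)x$ now gives the asserted expansion for $T/|\xi+r|$. By (6.2), with probability $1-\oh$ we have $S=|\xi+r|\{1+O(N^{-1}\log^2N)\}$. Since $x\phi(x)$ and $xp'(x)$ are bounded, $T/S$ has the same expansion. $\Box$

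\subsection*{7. Proofs of Theorems 2.5 and 2.6}

\hd{Proof of Theorem 2.5.} Sections 5 and 6 give (2.3) and also
\[
P(S<1/2)+P(|T|>2\log N)=\oh .
\]
The variables $t_j=\sqrt b(\hat\theta_{b,j}-\theta)/\hat\sigma_{b,j}$ are i.i.d.\ with $df$ $F_{b,S}$. Fix $\eta>0$, and note that $q/b\ge\frac12\log^4N$. By the inequalities of Dvoretzky--Kiefer--Wolfowitz and Hoeffding, the following hold with probability $1-\oh$:
\begin{itemize}
\item[(i)] the empirical $df$ of the $t_j$ is uniformly within $\eta b^{-1/2}$ of $F_{b,S}$;
\item[(ii)] the fraction of blocks with $\hat\sigma_{b,j}<\sigma/2$ is at most $\eta b^{-1/2}$;
\item[(iii)] $|T|\le2\log N$.
\end{itemize}
In a block with $\hat\sigma_{b,j}\ge\sigma/2$, replacing $\theta$ by $\hat\theta_N$ then changes $t_j$ by at most $4(b/N)^{1/2}\log N=o(b^{-1/2})$. By (2.3) and the uniform continuity of $p$, such a shift of the argument changes $F_{b,S}$ by $o(b^{-1/2})$. Hence
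\[
P(\sup|\hat p-p|>3\eta)=\oh ,
\]
which proves (2.8). Outside this event the critical value in (2.9) lies between the constants $z-N^{-1/2}(p(z)\pm3\eta)/\phi(z)$. At these points $F_{N,S}$ equals $\Phi(z)\mp3\eta N^{-1/2}+\oh$. Since $\eta$ is arbitrary, (2.9) follows. $\Box$

\hd{Proof of Theorem 2.6.} For $Q=P$ or $Q=P_N$, let $\theta_Q,\sigma_Q,g_Q,\psi_Q$ be the terms of (2.7) under $Q$. For a sample $Y_1,\dots,Y_n$ from $Q$ with empirical law $Q_n$, the statistic $\sqrt n(\theta(Q_n)-\theta(Q))/\sigma_Q$ equals
\[
\frac1{\sqrt n}\sum_ig_Q(Y_i)+\frac1{2n^{3/2}}\sum_{i,j}\psi_Q(Y_i,Y_j)+\frac{\sqrt n}{\sigma_Q}\{\Delta(Q_n)-\Delta(Q)\}. \tag{7.1}
\]
Put
\[
\lambda_0(Q)=\frac1{\sigma_Q}\Big\{\int h(x,x)\,dQ-\theta_Q\Big\},\qquad
\lambda_2(Q)=\frac2{\sigma_Q}\iint g_Q(x)g_Q(y)h(x,y)\,dQ\,dQ .
\]
For $Q=P$, (7.1) and (2.10) imply (B$_2$) and (2.5) with these constants. So $F_{N,S}$ has the expansion (2.3), (2.6).

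Now let $Q=P_N$ and $e_i=\sigma_Qg_Q(X_i)-\sigma g_i$. Since $\sigma_Qg_Q(X_i)=2\{N^{-1}\sum_jh(X_i,X_j)-\theta_Q\}$, we have $Ee_i^2=O(1/N)$. Thus $\sum e_i^2$ and $\sum|e_i|^3$ are $O_p(1)$. It follows that $\sigma_Q\to\sigma$ and that (A) holds, both in probability, with the same $\zeta$. The integrals $\iint h^2dQ\,dQ$, $\iint\psi_Q^2\,dQ\,dQ$ and $\int\psi_Q^2(x,x)\,dQ$ are $O_p(1)$, and $N\Delta(Q)\to0$ in probability.

By the Cauchy--Schwarz inequality we may replace $g_Q$ by $g$ in $\lambda_2(Q)$, with an error $o_p(1)$. The diagonal terms then contribute $O_p(N^{-1}\max_i|h(X_i,X_i)|)=o_p(1)$. By the law of large numbers for $U$-statistics, $\lambda_2(Q)\to\lambda_2(P)$ and $\lambda_0(Q)\to\lambda_0(P)$ in probability.

By (7.1), the quantities that must be bounded in (B$_2$) and Remark 2.2 are therefore $O_p(1)$, for $n=N-1$ and $n=N$. Those that must converge in (A) and Remark 2.2 converge in probability to the same limits as under $P$; for the law of $g_Q$ we use the L\'evy distance. Given $B,\eta>0$, there are $\delta>0$ and $N_0$ such that the left side of (2.3) is at most $\eta N^{-1/2}$ whenever $N\ge N_0$, the former quantities are at most $B$, and the latter are within $\delta$ of their limits. Otherwise we would obtain a triangular array contradicting Theorem 2.2. Hence $F^*_{N,S}=\Phi+N^{-1/2}p+o_p(N^{-1/2})$ uniformly. $\Box$

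\subsection*{Appendix}

We verify the conditions for two robust estimators that are not smooth.

For the trimmed mean let $X_i=F^{-1}(U_i)$ with uniform $U_i$. Let $F_n$ and $G_n$ be the empirical $df$'s of the $X_i$ and the $U_i$, and put $B_n(u)=\sqrt n(G_n(u)-u)$. Fix $0<\alpha<\beta<1$ and write $q_\nu=F^{-1}(\nu)$. Let $\mu_W$ and $\sigma_W^2$ be the mean and variance of the Winsorized variables $Y_i=\max(q_\alpha,\min(X_i,q_\beta))$, and let $g_i=(Y_i-\mu_W)/\sigma_W$. For $\alpha_n=\alpha+O(1/n)$ and $\beta_n=\beta+O(1/n)$ put
\[
\hat\theta_n=\frac1{\beta_n-\alpha_n}\int_{\alpha_n}^{\beta_n}F_n^{-1},\qquad
\theta=\frac1{\beta-\alpha}\int_\alpha^\beta F^{-1},\qquad\sigma=\frac{\sigma_W}{\beta-\alpha},
\]
and $c_n=n(\alpha_n-\alpha)(\theta-q_\alpha)-n(\beta_n-\beta)(\theta-q_\beta)$.

\stm{Lemma A.1.}{Suppose that, for $\nu=\alpha,\beta$, the function $F^{-1}$ is Lipschitz near $\nu$ and has positive left and right derivatives $d_\nu^-$ and $d_\nu^+$ at $\nu$. After a change on an event of exponentially small probability, $\sqrt n(\hat\theta_n-\theta)/\sigma$ satisfies {\rm (A)} and {\rm (B$_2$)}, and
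\[
\sigma_W\sqrt nR=c_n-\Lambda_\alpha(B_n(\alpha))+\Lambda_\beta(B_n(\beta))+o_p(1),\qquad
\Lambda_\nu(y)=\tfrac12(d_\nu^-y_+^2+d_\nu^+y_-^2).
\]}

\hd{Proof.} The support of $Y_1$ contains an interval, so (A) holds. As in \cite{gh}, we may restrict the observations to $[q_\alpha-1,q_\beta+1]$ by Winsorizing them. Then $|F^{-1}(u)-q_\nu|\le C|u-\nu|$ for all $u$. Splitting the integral at $G_n(\alpha)$ and $G_n(\beta)$ gives
\[
n(\beta_n-\alpha_n)(\hat\theta_n-\theta)=\sum(Y_i-\mu_W)+c_n-A_\alpha+A_\beta,\qquad
A_\nu=n\int_{\nu_n}^{G_n(\nu)}(q_\nu-F_n^{-1}).
\]
Here $|A_\nu|\le C(1+\sup|B_n|)^2$, so $ER^2=O(1/n)$. By the asymptotic equicontinuity of $B_n$, we have $G_n^{-1}(u)-\nu=u-G_n(\nu)+o_p(n^{-1/2})$ uniformly for $u-\nu=O(n^{-1/2})$. Hence $A_\nu=\Lambda_\nu(B_n(\nu))+o_p(1)$.

Up to an additive constant, $(\beta_n-\alpha_n)\hat\theta_n$ is the integral of $(\beta_n-F_n(y))_+-(\alpha_n-F_n(y))_+$ over $q_\alpha-1\le y\le q_\beta+1$. Applying $D_1D_2$ to this integrand gives at most $2/n$ in absolute value, and gives $0$ unless $F_n(y)$ is within $2/n$ of $\alpha_n$ or $\beta_n$. The set of such $y$ consists of at most ten spacings of the sample, with non-random ranks. By the Lipschitz condition each has mean square $O(n^{-2})$. So $E(D_1D_2\hat\theta_n)^2=O(n^{-4})$, which gives (B$_2$). $\Box$

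\medskip
The vector $(L,B_n(\alpha),B_n(\beta))$ is asymptotically normal. The covariances of $L$ with the other two coordinates are $\alpha(q_\alpha-\mu_W)/\sigma_W$ and $(1-\beta)(\mu_W-q_\beta)/\sigma_W$. Thus (C) holds along every subsequence on which the bounded sequence $c_n$ converges, and $m'$ does not depend on the subsequence. If $d_\nu^-=d_\nu^+=d_\nu$ for both $\nu$, we obtain (2.6) with
\[
\lambda_2=\frac{(1-\beta)^2d_\beta(\mu_W-q_\beta)^2-\alpha^2d_\alpha(\mu_W-q_\alpha)^2}{\sigma_W^3},\qquad
\lambda_0=\frac{2c_N+\beta(1-\beta)d_\beta-\alpha(1-\alpha)d_\alpha}{2\sigma_W}.
\]
If $d_\nu^-\ne d_\nu^+$ for exactly one $\nu$, as when the density jumps at one trimming quantile, then $m$ is not a polynomial.

In \cite{gh}, the mean of the order statistics with ranks $k=\lfloor\alpha N\rfloor+1,\dots,l=\lfloor\beta N\rfloor$ is Studentized by the Winsorized sample variance. This is a jackknife in our sense. Base $\tilde T$ on the mean of the order statistics with ranks $k,\dots,l-1$ among $N-1$ observations. When $X_i$ is deleted, their sum is
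\[
\sum_{j=k}^lX_{j:N}-\max(X_{k:N},\min(X_i,X_{l:N})).
\]
So, after $\tilde T$ is multiplied by a constant $1+O(1/N)$, the quantity $\sigma_W^2S^2$ is exactly the Winsorized sample variance. Theorems 2.1 and 2.2 of \cite{gh} therefore follow from our Theorems 2.1 and 2.2.

\medskip
Next consider Huber's regression estimator. Let $X=(z,y)$ with $y=z^\top\vartheta_0+e$. Suppose that $z\in\mathbb R^d$ is bounded and $Ezz^\top$ is nonsingular. Fix $k>0$ and put $\tau(t)=[t]_k$. Let $e$ be independent of $z$, with a bounded density $f$ that is continuous at $\pm k$, and assume $E\tau(e)=0$ and $P(|e|<k)>0$. Fix a closed ball with $\vartheta_0$ in its interior. For an empirical law $Q$, let $\vartheta(Q)$ be the minimizer of smallest norm of $\int\varrho(y-z^\top\vartheta)\,dQ$ over this ball, where $\varrho'=\tau$. Put $\vartheta(P)=\vartheta_0$.

\stm{Lemma A.2.}{For every $c\ne0$, the functional $\theta(Q)=c^\top\vartheta(Q)$ satisfies the conditions of Theorem 2.6, and hence also those of Theorems 2.2 and 2.5.}

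\hd{Proof.} We may take $\vartheta_0=0$. Let $Q_n$ be either $P_n$ or $P_n^*$. By Markov's inequality it suffices to prove (2.10) for $Q_n$ with unconditional expectations. Put
\[
\Xi=\int z\tau(e)\,dQ_n,\qquad M_n=\int zz^\top I\{|e|<k\}\,dQ_n,\qquad M=EM_n,
\]
and let $\delta_n$ be the Kolmogorov distance between the laws of $e$ under $Q_n$ and $P$. By the inequalities of Hoeffding and Dvoretzky--Kiefer--Wolfowitz, used twice for $P_n^*$, the variables $\sqrt n\,\Xi$, $\sqrt n(M_n-M)$ and $\sqrt n\delta_n$ are bounded in every $L^j$.

Choose $k_0<k$ with $P(|e|<k_0)>0$, and a small constant $a>0$. Consider the event on which $\int zz^\top I\{|e|<k_0\}\,dQ_n$ has smallest eigenvalue at least $2a$, $|\Xi|\le n^{-1/4}$, and no observation is drawn more than $\sqrt n$ times. Its complement has probability $O(n^{-j})$ for every $j$. As $\vartheta$ is bounded, we may work on this event. There the criterion is $a$-strongly convex in a fixed neighborhood of $0$, and it remains so after $j\le3\sqrt n$ observations are deleted or replaced. Hence $\hat\vartheta=\vartheta(Q_n)$ solves the estimating equation, $|\hat\vartheta|\le C|\Xi|$, and such a change of the sample moves $\hat\vartheta$ by at most $Cj/n$.

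The estimating equation reads $M_n\hat\vartheta=\Xi+H_n(\hat\vartheta)$, where
\[
H_n(v)=\int z\{\tau(e-z^\top v)-\tau(e)+z^\top v\,I\{|e|<k\}\}\,dQ_n .
\]
On $|v|\le t$ the Lipschitz constant of $H_n$ is at most $CQ_n(||e|-k|\le Ct)\le C(t+\delta_n)$. For fixed $v$, the variance of $nH_n(v/\sqrt n)$ is $O(n^{-1/2})$, and its mean tends to
\[
H(v)=\tfrac12\{f(-k)-f(k)\}Ez(z^\top v)^2 .
\]
So $nH_n(v/\sqrt n)\to H(v)$ in probability, uniformly on bounded sets. With $A=M^{-1}\Xi$ we obtain
\[
n\{\hat\vartheta-A+M^{-1}(M_n-M)A-M^{-1}H(A)\}\to0
\]
in probability. The left side is bounded by $Cn|\Xi|(|M_n-M|+|\Xi|+\delta_n)$, so the convergence also holds in $L^2$. The approximation to $c^\top\hat\vartheta$ found here has the form $\iint h\,dQ_n\,dQ_n$, with a bounded kernel $h$ of mean zero and $\sigma g=c^\top M^{-1}z\tau(e)$. The law of $g$ has an absolutely continuous component. This proves (A) and the first half of (2.10).

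For the second half, let $\tilde\vartheta$ be the estimator computed from the sample members with numbers $3,\dots,n$. Replace neither, one or both of the first two members by other points. This gives four estimators $\vartheta_{ab}$, all within $C/n$ of $\tilde\vartheta$. Let $\nu$ be the number of members among $3,\dots,n$ whose residual from $\tilde\vartheta$ is within $C_1/n$ of $\pm k$, where $C_1$ is large. For the other members $\tau$ is linear over the range involved. Therefore the estimating equations give
\[
\tilde M(\vartheta_{ab}-\tilde\vartheta)=z_{1a}\tau(e_{1a}-z_{1a}^\top\tilde\vartheta)+z_{2b}\tau(e_{2b}-z_{2b}^\top\tilde\vartheta)+O((1+\nu)/n),
\]
where $\tilde M=\sum_{i\ge3}z_iz_i^\top I\{|e_i-z_i^\top\tilde\vartheta|<k\}$ has an inverse of norm $O(1/n)$. The first two terms on the right cancel in the alternating sum over the four samples. Hence $|D_1D_2\hat\vartheta|\le C(1+\nu)n^{-2}$.

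It remains to bound $E\nu^2$. Condition on the resampling indices, and let $n_i$ be the multiplicity of $X_i$ among the members $3,\dots,n$. If both $X_i$ and $X_j$ are counted in $\nu$, then their residuals from the estimator computed without any of their copies are within $C(n_i+n_j)/n$ of $\pm k$. That estimator is independent of $X_i$ and $X_j$, and $f$ is bounded. So, on our event,
\[
E\nu^2\le CE\Big\{\frac1n\sum_in_i^3+\frac1{n^2}\sum_{i\ne j}n_in_j(n_i+n_j)^2\Big\}=O(1),
\]
because the $n_i$ have bounded moments of every order. This proves the second half of (2.10). $\Box$

\end{document}
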